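\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cell}{\mathcal{C}}
\newcommand{\Norms}{\mathcal{N}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\du}{^{\wedge}}
\newcommand{\bi}{^{\wedge\wedge}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that Kaplan's problem of characterising the groups that satisfy Pontryagin duality has no Borel, and no analytic, solution: the reflexive Polish abelian groups form a complete coanalytic set. The same holds for the closed subgroups of any infinite-dimensional separable Banach space, and for the monothetic Polish groups.
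\end{abstract}

\title{The complexity of Pontryagin reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Kap48} Kaplan extended Pontryagin duality to infinite products of locally compact abelian groups. He also asked for a characterisation of all \emph{reflexive} groups, that is, of the abelian topological groups for which evaluation is a topological isomorphism onto the second character group. The class has since been found to contain all Banach spaces \cite{Smi52} and all complete metrisable nuclear groups \cite{Ban91}. Kaplan's problem itself is recorded as open in the survey \cite{CDM12}.

Here we answer the problem in the negative, in the sense of descriptive set theory. We prove that reflexivity of Polish groups is a complete coanalytic property. This is so already for the closed subgroups of an arbitrary infinite-dimensional separable Banach space (Theorem~\ref{thm:main}), and for the completions of $\Z$ under invariant metrics (Theorem~\ref{thm:monothetic}). Consequently reflexivity is not equivalent to any condition obtained from the distances in a countable dense subgroup by countable conjunctions and disjunctions. Nor is it equivalent to the existence of a sequence, a metric, an embedding into a fixed Polish group or a similar object, subject to such a condition. Kaplan's question is informal, and our result leaves room for criteria that have the same logical complexity as the definition. We give one, the well-foundedness of a countable tree (Lemma~\ref{lem:criterion}), and the theorem says that its complexity cannot be lowered.

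Characterisations of reflexivity were proposed by Venkataraman \cite{Ven76} and, for vector spaces, by Kye \cite{Kye84}. Hern\'andez \cite{Her01} corrected an error in them and gave valid necessary and sufficient conditions, which quantify over sets of characters; see also \cite{RT93}. A metrisable reflexive group is complete and locally quasi-convex, and the closest predecessor of our result is Au\ss enhofer's proof that these two conditions do not suffice \cite[Section~11]{Aus99}. Her example is the group of integer-valued functions in $L^p[0,1]$. Our groups are branching versions of it, and Lemma~\ref{lem:nonreflexive} uses the same obstruction. Our main task is to prove that for these groups there is no other. Coding trees by infinite-dimensional spaces is a familiar method in Banach space theory, where reflexivity in the linear sense is complete coanalytic \cite{Szl68,Bos02}. Those results do not apply here, since every Banach space is reflexive as a group. In reading coanalytic completeness as the answer to a characterisation problem we follow the theory of sets of uniqueness, where the corresponding theorem is due to Kaufman and Solovay \cite{KL87}.

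\section{Preliminaries}

\subsection{Characters}

All groups are abelian and all Banach spaces are real. We put $\T=\R/\Z$. For $t\in\T$ we write $\langle t\rangle$ for its representative in $(-\frac12,\frac12]$, and $|t|=|\langle t\rangle|$. Real numbers that occur in an equation in $\T$ are read modulo $1$.

\begin{lemma}\label{lem:nowrap}
Let $t_1,\dots,t_m\in\T$ and $\eta\le\frac14$. If $|\sum_i c_it_i|\le\eta$ for all $c_i\in\{0,\pm1\}$, then $\sum_i|t_i|\le\eta$.
\end{lemma}

\begin{proof}
After changing signs we may assume that $\langle t_i\rangle\ge0$. If $\sum_{i<k}\langle t_i\rangle\le\eta$, then $\sum_{i\le k}\langle t_i\rangle\le2\eta\le\frac12$. The latter sum therefore equals $|\sum_{i\le k}t_i|\le\eta$, and we conclude by induction.
\end{proof}

The \emph{dual} $G\du$ of a topological group $G$ is the group of continuous homomorphisms $G\to\T$, with the topology of uniform convergence on compact sets. The group $G$ is \emph{reflexive} if the map $\alpha\colon G\to G\bi$, $\alpha(x)(\chi)=\chi(x)$, is a topological isomorphism. We use two published results throughout:
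\begin{itemize}
\item the additive group of a Banach space is reflexive (Smith \cite{Smi52});
\item the dual of a metrisable group is a $k$-space (Au\ss enhofer \cite{Aus99}, Chasco \cite{Cha98}).
\end{itemize}

A \emph{seminorm} on a group is a symmetric subadditive real function that vanishes at $0$. It is a \emph{norm} if it vanishes nowhere else. The topology of a Polish group $G$ is given by a norm $\|\cdot\|$, and we put
\[
L_n(G)=\{\chi\in G\du : |\chi(x)|\le n\|x\|\text{ for all }x\in G\}\qquad(n\ge1).
\]
The following facts are standard, cf.\ \cite{Aus99,Cha98}.

\begin{lemma}\label{lem:dual}
Let $G$ be a Polish group. The sets $L_n(G)$ are compact and metrisable, and each compact subset of $G\du$ lies in one of them. The group $G\bi$ is Polish and $\alpha$ is continuous. In particular, $G$ is reflexive if and only if $\alpha$ is bijective.
\end{lemma}

\begin{proof}
By Ascoli's theorem, $L_n(G)$ is compact and carries the topology of pointwise convergence on any dense subgroup. By the same theorem, a compact set of characters is equicontinuous. So there is $\delta>0$ such that each of its members $\chi$ satisfies $|\chi(x)|\le\frac14$ for $\|x\|\le\delta$. If $0<\|x\|\le\delta$, Lemma~\ref{lem:nowrap} applied to $\lfloor\delta/\|x\|\rfloor$ copies of $\chi(x)$ gives $|\chi(x)|\le\|x\|/(2\delta)$. For all other $x$ this inequality is trivial.

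Since $G\du$ is a $k$-space, a function on $G\du$ is continuous as soon as it is continuous on each $L_n(G)$. Hence $G\bi$ is a closed subgroup of the Polish group $\prod_nC(L_n(G),\T)$, and $\alpha$ is continuous by the definition of $L_n(G)$. The last claim follows from the open mapping theorem.
\end{proof}

\subsection{Spaces of groups}\label{subsect:codes}

Our reference for descriptive set theory is \cite{Kec95}. A subset of a standard Borel space is \emph{analytic} if it is a Borel image of a standard Borel space, and \emph{coanalytic} if its complement is analytic. A coanalytic set is \emph{complete} if every coanalytic set is its preimage under a Borel map. Such a set is not analytic.

For a countable group $D$, the set $\Norms(D)$ of seminorms on $D$ is closed in $\R^D$. For $N\in\Norms(D)$ let $G_N$ be the Hausdorff completion of $(D,N)$. Every Polish group has this form with $D=\Z^{(\Nat)}$, the free abelian group of countably infinite rank.

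The closed subgroups of a separable Banach space $E$ form a standard Borel space $\Sub(E)$. Its Borel structure is generated by the sets $\{H : H\cap U\neq\varnothing\}$ with $U$ open. There are Borel maps $d_j\colon\Sub(E)\to E$ such that $\{d_j(H):j\in\Nat\}$ is a dense subset of $H$ for every $H$ \cite[12.13]{Kec95}. Thus
\begin{equation}\label{eq:code}
H\longmapsto N_H,\qquad N_H(a)=\Big\|\sum_ja_jd_j(H)\Big\|,
\end{equation}
is a Borel map $\Sub(E)\to\Norms(\Z^{(\Nat)})$ with $G_{N_H}\cong H$.

Let $S$ be the tree of finite binary words, with root $\varnothing$. We write $|s|$ for the length of $s$, $S_n$ for the set of words of length $n$, and $s\le t$ if $s$ is an initial segment of $t$.

\begin{example}\label{ex:chains}
The subsets of $S$ without an infinite chain form a complete coanalytic subset of $2^S$. Indeed, $(k_1,\dots,k_m)\mapsto0^{k_1}1\cdots0^{k_m}1$ is an order embedding. It therefore gives a continuous reduction from the set of well-founded trees on $\Nat$, which is complete coanalytic \cite{Kec95}.
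\end{example}

\subsection{Functions on a tree}

Give $\Omega=\{1,\dots,16\}^{S\setminus\{\varnothing\}}$ the product of the uniform probability measures. A \emph{cell at} $s\in S$ is a subset of $\Omega$ obtained by prescribing the coordinates $\omega_t$ with $\varnothing<t\le s$. The set $\Cell_s$ of cells at $s$ is a partition of $\Omega$ into $16^{|s|}$ sets of equal measure. Each cell at $s$ is the union of $16$ cells at $s0$, and also of $16$ cells at $s1$. We put $\Cell_n=\bigcup_{s\in S_n}\Cell_s$.

Let $V_s\subseteq L^2(\Omega)$ be the span of the indicator functions $\one_I$, $I\in\Cell_s$. Let $H_\varnothing=V_\varnothing$ be the constants. For $s\neq\varnothing$, let $H_s$ consist of the members of $V_s$ whose average over the coordinate $\omega_s$ vanishes. Then $V_s=\bigoplus_{t\le s}H_t$. If $t\not\le s$, the functions in $H_s$ do not depend on $\omega_t$, so the spaces $H_s$ are pairwise orthogonal. We put
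\[
W_n=\bigoplus_{s\in S_n}H_s,\qquad W_{\le n}=\bigoplus_{m\le n}W_m,\qquad W=\bigcup_nW_{\le n}.
\]
The members of $W$ depend on finitely many coordinates, and we regard them as defined everywhere. For $f$ in the $L^2$-closure of $W$, let $f_s$ be its orthogonal projection to $H_s$, and
\[
f_{\le n}=\sum_{|s|\le n}f_s,\qquad f_{>s}=\sum_{t>s}f_t.
\]
On a cell at $s$, the function $f_{>s}$ has mean zero and depends only on the coordinates $\omega_t$ with $t>s$. The function $f-f_{>s}$ does not depend on these coordinates.

\subsection{The groups $G_A$}\label{subsect:groups}

Fix an infinite-dimensional separable Banach space $E$. There are linear maps $T_n\colon W_n\to E$ such that
\[
\|h\|_2\le\|T_nh\|\le2\|h\|_2
\qquad\text{and}\qquad
\Big\|\sum_{n\le m}y_n\Big\|\le2\Big\|\sum_{n\le m'}y_n\Big\|
\]
for all $h\in W_n$, $y_n\in T_nW_n$ and $m\le m'$. To find them, use Mazur's argument. Choose $\varepsilon_n>0$ with $\prod(1+\varepsilon_n)\le2$. Given $F=\sum_{k<n}T_kW_k$, take finitely many functionals of norm one that norm $F$ up to the factor $1+\varepsilon_n$. Their common kernel $Y$ satisfies $\|x\|\le(1+\varepsilon_n)\|x+y\|$ for $x\in F$ and $y\in Y$. By Dvoretzky's theorem \cite{Dvo61}, every infinite-dimensional Banach space contains a $2$-isomorphic copy of each finite-dimensional Euclidean space. So we can choose $T_n$ with values in $Y$.

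Now let $A\subseteq S$. Let $a(s)$ be the number of $t\in A$ with $\varnothing<t\le s$, and put
\[
w_s=2^{-a(s)},\qquad\lambda_s=4^{|s|}w_s .
\]
For $I\in\Cell_s$ we write $w_I=w_s$. Then
\begin{equation}\label{eq:weights}
\lambda_s\|\one_I\|_2=w_I\quad(I\in\Cell_s),\qquad\qquad
\lambda_t\ge2^{|t|-|s|}\lambda_s\quad(s\le t).
\end{equation}
For $f\in W$ define
\[
J_Af=\sum_nT_n\Big(\sum_{s\in S_n}\lambda_sf_s\Big),\qquad
\|f\|=\|J_Af\|,\qquad
[f]_n=\Big(\sum_{s\in S_n}\lambda_s^2\|f_s\|_2^2\Big)^{1/2}.
\]
The choice of the maps $T_n$ gives
\begin{equation}\label{eq:blocks}
\|f_{\le n}\|\le2\|f\|,\qquad[f]_n\le4\|f\|,\qquad\|f\|\le2\sum_n[f]_n.
\end{equation}

Let $X_A$ be the completion of $(W,\|\cdot\|)$. The projections $f\mapsto f_{\le n}$ extend to $X_A$ and are uniformly bounded, so
\begin{equation}\label{eq:tails}
\tau_n(f):=\|f-f_{\le n}\|\longrightarrow0\quad\text{uniformly on compact subsets of }X_A.
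\end{equation}
By \eqref{eq:weights} we have $\|f\|_2^2\le\sum_n4^{-n}[f]_n^2$. Hence the inclusion of $W$ extends to a bounded map $X_A\to L^2(\Omega)$. This map commutes with the projections, and so it is injective by \eqref{eq:tails}. We regard $X_A$ as a space of functions on $\Omega$, embedded isometrically in $E$ by the extension of $J_A$. The inequalities \eqref{eq:blocks} hold on all of $X_A$.

\begin{definition}
The group $G_A$ consists of those $z\in X_A$ that take integer values almost everywhere.
\end{definition}

This is a closed subgroup of $X_A$, and it contains $\one_I$ for every cell $I$. Each continuous linear functional $\ell$ on $X_A$ gives a character $\bar\ell\colon z\mapsto\ell(z)+\Z$ of $G_A$. We call such characters \emph{linear}. They separate the points of $G_A$.

\section{The complexity of reflexivity}

We first determine when $G_A$ is reflexive. The set $A$ is fixed for now, and we write $G=G_A$ and $X=X_A$.

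\begin{lemma}\label{lem:estimates}
For all $n\ge0$, all $f\in X$ and all real numbers $c_I$, $I\in\Cell_n$,
\begin{align}
\sum_{s\in S_n}\lambda_s^2\|f_{>s}\|_2^2&\le8\,\tau_n(f)^2,\label{eq:above}\\
\Big\|\sum_{I\in\Cell_n}c_I\one_I\Big\|&\le7\Big(\sum_{I\in\Cell_n}w_I^2c_I^2\Big)^{1/2}.\label{eq:cells}
\end{align}
\end{lemma}

\begin{proof}
For $m>n$ we have $[f]_m=[f-f_{\le n}]_m\le4\tau_n(f)$. By orthogonality and \eqref{eq:weights}, the left hand side of \eqref{eq:above} is at most $\sum_{m>n}4^{n-m}[f]_m^2\le\frac{16}3\tau_n(f)^2$.

For $s\in S_n$ put $u^s=\sum_{I\in\Cell_s}c_I\one_I\in V_s$. Let $u=\sum_su^s$ and
\[
\gamma^2=\sum_{s\in S_n}\lambda_s^2\|u^s\|_2^2=\sum_{I\in\Cell_n}w_I^2c_I^2.
\]
If $t\in S_m$ and $m\le n$, then $u_t$ is the sum of the $2^{n-m}$ functions $(u^s)_t$ with $s\ge t$. The Cauchy--Schwarz inequality and \eqref{eq:weights} give
\[
\lambda_t^2\|u_t\|_2^2\le2^{n-m}\sum_{s\ge t}\lambda_t^2\|u^s\|_2^2\le2^{m-n}\sum_{s\ge t}\lambda_s^2\|u^s\|_2^2 .
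\]
Thus $[u]_m\le2^{(m-n)/2}\gamma$ for $m\le n$, while $[u]_m=0$ for $m>n$. By \eqref{eq:blocks}, $\|u\|\le2(1-2^{-1/2})^{-1}\gamma\le7\gamma$.
\end{proof}

\begin{lemma}\label{lem:nonreflexive}
If $A$ contains an infinite chain, then $G$ is not reflexive.
\end{lemma}

\begin{proof}
There is a branch $s_0<s_1<\cdots$ with $|s_n|=n$ and $w_{s_n}\to0$. By \eqref{eq:cells}, the functions $\one_I$ with $I\in\bigcup_n\Cell_{s_n}$ form a null sequence. Together with $0$ they form a compact set $C\subseteq G$. For $\chi\in G\du$ put
\[
\sigma_n(\chi)=\sum_{I\in\Cell_{s_n}}\langle\chi(\one_I)\rangle\in\R.
\]
Each cell at $s_n$ is the union of $16$ cells at $s_{n+1}$. Therefore $\sigma_n(\chi)=\sigma_{n+1}(\chi)$ whenever $|\chi(\one_I)|<\frac1{32}$ for all $I\in\Cell_{s_{n+1}}$. So $\sigma_n(\chi)$ is eventually constant, and we call its eventual value $\sigma(\chi)$.

The map $\sigma\colon G\du\to\R$ is additive, because $\langle\cdot\rangle$ is additive near $0$. If $|\chi|<\eta\le\frac1{32}$ on $C$, then $\sigma(\chi)=\sigma_0(\chi)=\langle\chi(\one_\Omega)\rangle$, so $|\sigma(\chi)|<\eta$. Thus $\sigma$ is continuous, and $\varphi=\frac12\sigma+\Z$ belongs to $G\bi$.

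For a continuous linear functional $\ell$ and large $n$ we have $\langle\bar\ell(\one_I)\rangle=\ell(\one_I)$ for all $I\in\Cell_{s_n}$. Hence $\sigma(\bar\ell)=\ell(\one_\Omega)$. If $\varphi=\alpha(z)$, then $\ell(z-\frac12\one_\Omega)\in\Z$ for every $\ell$. This forces $z=\frac12\one_\Omega$, which is not in $G$.
\end{proof}

For the converse we need further characters. Let $z\in G$ and $I\in\Cell_s$. With respect to the normalised measure on $I$, the functions $z_{>s}$ and $z-z_{>s}$ are independent, and their sum is integer-valued. So $z_{>s}$ is almost everywhere constant modulo $1$ on $I$. We define a homomorphism $\theta_I\colon G\to\T$ by
\begin{equation}\label{eq:theta}
z_{>s}+\theta_I(z)=0\quad\text{in $\T$, almost everywhere on $I$,}
\end{equation}
and we put $r_I(z)=\langle\theta_I(z)\rangle$. These numbers allow us to round $z_{\le n}$ to an element of $G$.

\begin{lemma}\label{lem:rounding}
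For $z\in G$ and $n\ge0$,
\begin{equation}\label{eq:remainders}
\sum_{I\in\Cell_n}w_I^2\,|r_I(z)|\le16\,\tau_n(z)^2.
\end{equation}
The function $z^{(n)}=z_{\le n}-\sum_{I\in\Cell_n}r_I(z)\one_I$ lies in $G\cap W_{\le n}$, and $\|z-z^{(n)}\|\le29\,\tau_n(z)$. In particular, each $\theta_I$ is continuous, and $G\cap W$ is dense in $G$.
\end{lemma}

\begin{proof}
Let $s\in S_n$, $I\in\Cell_s$ and $r=r_I(z)$. On $I$, the function $y=z_{>s}+r$ is integer-valued and has mean $r$. Since $|y|\le y^2$, taking means over $I$ gives
\[
|r|\le r^2+16^n\int_Iz_{>s}^2 .
\]
As $r^2\le\frac12|r|$, we obtain $w_I^2|r|\le2\lambda_s^2\int_Iz_{>s}^2$. Summing over $I$ and using \eqref{eq:above} proves \eqref{eq:remainders}. Next,
\[
z^{(n)}=z-\sum_{s\in S_n}\Big(z_{>s}+\sum_{I\in\Cell_s}r_I(z)\one_I\Big)
\]
is integer-valued. By \eqref{eq:cells} and \eqref{eq:remainders} we have $\|\sum_Ir_I(z)\one_I\|\le28\,\tau_n(z)$, which gives the bound on $\|z-z^{(n)}\|$. The last two claims follow from $\tau_n(z)\le3\|z\|$ and \eqref{eq:tails}.
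\end{proof}

\begin{lemma}\label{lem:dense}
The linear characters and the characters $\theta_I$ generate a dense subgroup of $G\du$.
\end{lemma}

\begin{proof}
Let $\chi\in G\du$. By Lemma~\ref{lem:dual}, $\chi\in L_M(G)$ for some $M$. Fix $n$. The group $G\cap W_{\le n}$ is a discrete subgroup of a finite-dimensional space, so it is generated by linearly independent vectors. Hence there is a linear functional $\ell$ on $W_{\le n}$ that agrees with $\chi$ modulo $1$ on this group. For $I\in\Cell_n$ put $a_I=\langle\chi(\one_I)\rangle$ and $k_I=a_I-\ell(\one_I)\in\Z$. The character
\[
\chi_n(z)=\ell(z_{\le n})+\sum_{I\in\Cell_n}k_I\theta_I(z)
\]
lies in the subgroup in question, and
\begin{equation}\label{eq:chin}
\chi_n(z)=\ell(z^{(n)})+\sum_{I\in\Cell_n}\big(\ell(\one_I)+k_I\big)r_I(z)=\chi(z^{(n)})+\sum_{I\in\Cell_n}a_Ir_I(z)\qquad\text{in }\T.
\end{equation}

Let $z\in G$ be such that $\tau=\tau_n(z)$ satisfies $28M\tau\le\frac14$. By \eqref{eq:remainders}, the vector $(|r_I(z)|)_I$ lies in the polytope
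\[
\Big\{x\in[0,1]^{\Cell_n}:\sum_Iw_I^2x_I\le16\tau^2\Big\}.
\]
The function $\sum_I|a_I|x_I$ attains its maximum over this polytope at a vertex $x$. At most one coordinate of a vertex lies outside $\{0,1\}$.

Consider first the cells with $x_I=1$. By \eqref{eq:cells}, any sum of their indicator functions with coefficients in $\{0,\pm1\}$ has norm at most $28\tau$. So $|\chi|\le28M\tau$ on all such sums, and Lemma~\ref{lem:nowrap} shows that these cells contribute at most $28M\tau$ to $\sum_I|a_I|x_I$. A cell with $0<x_I<1$ contributes
\[
|a_I|x_I\le7Mw_Ix_I\le7M(w_I^2x_I)^{1/2}\le28M\tau.
\]
Thus $\sum_I|a_Ir_I(z)|\le56M\tau$. From \eqref{eq:chin} and Lemma~\ref{lem:rounding} we get
\[
|\chi_n(z)-\chi(z)|\le M\|z-z^{(n)}\|+56M\tau\le85M\tau_n(z).
\]
By \eqref{eq:tails}, $\chi_n\to\chi$ uniformly on compact sets.
\end{proof}

\begin{lemma}\label{lem:reflexive}
If $A$ contains no infinite chain, then $G$ is reflexive.
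\end{lemma}

\begin{proof}
The map $\alpha$ is injective, so by Lemma~\ref{lem:dual} it suffices to show that it is surjective. Let $\varphi\in G\bi$. Its composite with the restriction map $X\du\to G\du$ lies in $X\bi$. By Smith's theorem there is $g\in X$ with
\begin{equation}\label{eq:g}
\varphi(\bar\ell)=\ell(g)\quad\text{in $\T$, for every continuous linear functional $\ell$ on $X$.}
\end{equation}
Write $I_s(\omega)$ for the cell at $s$ that contains $\omega$, and define
\[
F_s(\omega)=g_{>s}(\omega)+\varphi(\theta_{I_s(\omega)})\in\T,\qquad d(s)=\int_\Omega|F_s|.
\]
We will show that $d(s)=0$ for all $s$.

For every $f\in X$ we have
\begin{equation}\label{eq:split}
f_{>s}=\sum_{i=0,1}(f_{si}+f_{>si}).
\end{equation}
For $z\in G$, this and \eqref{eq:theta} give
\[
\sum_{i=0,1}\theta_{I_{si}(\omega)}(z)=\theta_{I_s(\omega)}(z)+\sum_{i=0,1}z_{si}(\omega)
\]
for almost all $\omega$. Both sides depend on finitely many coordinates, so the equality holds for all $\omega$. For fixed $\omega$ it is an identity between characters of $G$, and the last sum is a linear character. Applying $\varphi$ and using \eqref{eq:g}, we obtain
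\[
\sum_{i=0,1}\varphi(\theta_{I_{si}(\omega)})=\varphi(\theta_{I_s(\omega)})+\sum_{i=0,1}g_{si}(\omega).
\]
By \eqref{eq:split} for $f=g$, this says that $F_s=F_{s0}+F_{s1}$. Therefore $d(s)\le d(s0)+d(s1)$.

Suppose that $d(s)>0$ for some $s\in S_k$. Passing at each step to a successor with the larger value of $d$, we find $s=s_k<s_{k+1}<\cdots$ with $|s_n|=n$ and
\begin{equation}\label{eq:lower}
d(s_n)\ge2^{k-n}d(s).
\end{equation}
Since $A$ has no infinite chain, $w=\inf_nw_{s_n}$ is positive. By \eqref{eq:remainders}, for all $z\in G$ and all $c_I\in\{0,\pm1\}$,
\[
\Big|\sum_{I\in\Cell_{s_n}}c_I\theta_I(z)\Big|\le16w^{-2}\tau_n(z)^2 .
\]
By \eqref{eq:tails}, these characters tend to $0$ in $G\du$ as $n\to\infty$, uniformly in the choice of the $c_I$. For large $n$ we therefore have $|\varphi|\le\frac14$ on all of them, and Lemma~\ref{lem:nowrap} yields $\sum_{I\in\Cell_{s_n}}|\varphi(\theta_I)|\le\frac14$. With \eqref{eq:above} it follows that
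\[
d(s_n)\le\|g_{>s_n}\|_2+16^{-n}\sum_{I\in\Cell_{s_n}}|\varphi(\theta_I)|
\le3w^{-1}4^{-n}\tau_n(g)+16^{-n}
\]
for large $n$. This contradicts \eqref{eq:lower}.

So every $F_s$ vanishes almost everywhere. At the root, \eqref{eq:theta} shows that $\theta_\Omega$ is the linear character $z\mapsto z_\varnothing$. Hence $F_\varnothing=g_{>\varnothing}+g_\varnothing=g$ modulo $1$, and $g\in G$. Comparing $F_s=0$ with \eqref{eq:theta} for $z=g$, we get $\varphi(\theta_I)=\theta_I(g)$ for every cell $I$. By \eqref{eq:g} and Lemma~\ref{lem:dense}, $\varphi=\alpha(g)$.
\end{proof}

Lemmata~\ref{lem:nonreflexive} and~\ref{lem:reflexive} together give:

\begin{theorem}\label{thm:GA}
The group $G_A$ is reflexive if and only if $A$ contains no infinite chain.
\end{theorem}

We turn to the upper bound. Let $D$ be a countable group and $N\in\Norms(D)$. We identify $L_n=L_n(G_N)$ with the set of those $\chi$ in the compact group $D^*=\operatorname{Hom}(D,\T)$ that satisfy $|\chi(x)|\le nN(x)$ for all $x\in D$. For $x\in D$ let $e_x(\chi)=\exp(2\pi i\chi(x))$. Let $\mathcal{P}$ be the countable set of linear combinations of the functions $e_x$ with coefficients in $\mathbb{Q}(i)$. For a continuous complex function $p$ on $D^*$ or on $G_N\du$, put
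\[
|p|_n=\max_{\chi\in L_n}|p(\chi)|,\qquad
\delta_n(p)=|p(0)-1|+\max_{\chi,\psi\in L_n}\big|p(\chi-\psi)-p(\chi)\overline{p(\psi)}\big|.
\]

\begin{definition}
A sequence $(p_n)_{n\ge m}$ in $\mathcal{P}$, where $m\ge1$, is \emph{escaping} for $N$ if $|p_m-e_x|_m>2^{2-m}$ for all $x\in D$, and
\[
\delta_n(p_n)<2^{-n},\qquad|p_{n+1}-p_n|_n<2^{-n}\qquad\text{for all }n\ge m.
\]
\end{definition}

\begin{lemma}\label{lem:criterion}
The group $G_N$ is reflexive if and only if
\begin{enumerate}
\item[(a)] for every $k\ge1$ there is $n\ge1$ such that $N(x)>1/k$ implies $|e_x-1|_n\ge1/n$, and
\item[(b)] there is no escaping sequence for $N$.
\end{enumerate}
The set of such $N$ is coanalytic in $\Norms(D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual} and the density of $D$, condition (a) says that $\alpha$ is a topological embedding. Its image is then complete, hence closed. So it is enough to prove that (b) holds exactly when $\alpha(D)$ is dense in $G_N\bi$.

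An escaping sequence converges uniformly on each $L_n$ to a function $f$ on $G_N\du$. This function is continuous, because $G_N\du$ is a $k$-space. It satisfies $f(0)=1$ and $f(\chi-\psi)=f(\chi)\overline{f(\psi)}$, so $f=\exp(2\pi i\varphi)$ with $\varphi\in G_N\bi$. Since $|f-p_m|_m\le2^{1-m}$, we have $|f-e_x|_m>2^{1-m}$ for all $x\in D$. Thus $\varphi$ is not in the closure of $\alpha(D)$.

Conversely, let $\varphi$ lie outside this closure and put $f=\exp(2\pi i\varphi)$. If $m$ is large enough, then $|f-e_x|_m\ge2^{3-m}$ for all $x\in D$. By the Stone--Weierstrass theorem there are $p_n\in\mathcal{P}$ with $|p_n-f|_{2n}<2^{-n-3}$. As $L_n-L_n\subseteq L_{2n}$, we have $\delta_n(p_n)\le5\cdot2^{-n-3}$, and $(p_n)_{n\ge m}$ is escaping.

Finally, the relation $\chi\in L_n$ is closed in $\Norms(D)\times D^*$, and $D^*$ is compact. Hence, for $p\in\mathcal{P}$, the numbers $|p|_n$ and $\delta_n(p)$ are upper semicontinuous functions of $N$. So (a) defines a Borel set. The set where (b) fails is the union, over $m$, of projections of Borel subsets of $\Norms(D)\times\mathcal{P}^{\Nat}$, and is therefore analytic.
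\end{proof}

\begin{theorem}[The Complexity Theorem]\label{thm:main}
For every infinite-dimensional separable Banach space $E$, the reflexive closed subgroups of $E$ form a complete coanalytic subset of $\Sub(E)$. The set of those $N\in\Norms(\Z^{(\Nat)})$ for which $G_N$ is reflexive is complete coanalytic as well.
\end{theorem}

\begin{proof}
Both sets are coanalytic by Lemma~\ref{lem:criterion} and \eqref{eq:code}. The integer-valued members of $W$ form a countable group $\Lambda$ that does not depend on $A$. By Lemma~\ref{lem:rounding}, $J_A(G_A)$ is the closure of $J_A(\Lambda)$ in $E$. For $z\in\Lambda$, the vector $J_Az$ depends only on the intersection of $A$ with a finite subset of $S$. So for every open $U\subseteq E$, the set of those $A$ for which $J_A(G_A)$ meets $U$ is open in $2^S$. Thus $A\mapsto J_A(G_A)$ is a Borel map $2^S\to\Sub(E)$. By Theorem~\ref{thm:GA} it reduces the set of Example~\ref{ex:chains} to the set of reflexive subgroups. Composing with \eqref{eq:code} proves the second claim.
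\end{proof}

\section{Examples and consequences}

\subsection{Subgroups of Hilbert space}

Let $E$ be the $L^2$-closure of $W$, and let $T_n$ be the inclusions. Then $G_A$ is simply the group of integer-valued $z\in E$ with
\[
\|z\|^2=\sum_{s\in S}\lambda_s^2\|z_s\|_2^2<\infty .
\]
In Au\ss enhofer's group the constant function $1$ is a sum of arbitrarily small elements, while the constant $\frac12$ is missing. This feature alone does not destroy reflexivity.

\begin{example}
The set $A=\{0^m1^k:1\le k\le m\}$ has arbitrarily long finite chains and no infinite one. Since $\inf_sw_s=0$, the function $\one_\Omega=\sum_{I\in\Cell_s}\one_I$ is a finite sum of arbitrarily small elements of $G_A$. Nevertheless $G_A$ is reflexive, by Theorem~\ref{thm:GA}.
\end{example}

\subsection{Monothetic groups}

A Polish group is \emph{monothetic} if it has a dense cyclic subgroup, that is, if it is of the form $G_N$ with $N\in\Norms(\Z)$. Morris and Pestov \cite{MP00} showed that every Polish abelian group embeds in a monothetic group. We construct an embedding that preserves both reflexivity and its failure.

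Let $K$ be the group of arrays $y=(y_{ij})_{i\ge1,\,j\in\Nat}$ in $\T$ with $\|y\|=\sum_{i,j}|y_{ij}|<\infty$. It is a quotient of $\ell^1$, hence Polish and connected. Gabriyelyan proved that $K$ is monothetic and reflexive \cite[Proposition~4 and Theorem~1]{Gab10}. Put $D=\Z^{(\Nat)}$ and define homomorphisms $k\colon D\to K$ and $\Delta\colon K\to K$ by
\[
k(a)_{ij}=2^{-i}a_j,\qquad(\Delta y)_{ij}=2y_{ij}-y_{i-1,j},
\]
where $y_{0j}=0$. The map $\Delta$ is continuous. If $a_j\neq0$, then $k(a)_{ij}=\frac12$ for some $i$. Hence $\|k(a)\|\ge\frac12$ for $a\neq0$.

\begin{lemma}\label{lem:Delta}
The map $\Delta$ is surjective, and its kernel is $k(D)$.
\end{lemma}

\begin{proof}
For $v\in K$, the array $y_{ij}=\sum_{1\le h\le i}2^{h-i-1}\langle v_{hj}\rangle$ satisfies $\|y\|\le\|v\|$ and $\Delta y=v$. Clearly $\Delta k=0$. Suppose that $\Delta y=0$, and fix $j$. Since $y_{ij}\to0$, the sequence $2^i\langle y_{ij}\rangle$ is eventually constant. Its eventual value $a_j$ is an integer, because $2^iy_{ij}=0$. By repeated doubling, $y_{ij}=2^{-i}a_j$ for all $i$. Each $j$ with $a_j\neq0$ contributes at least $\frac12$ to $\|y\|$, so $a\in D$ and $y=k(a)$.
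\end{proof}

Let $N\in\Norms(D)$, and let $\pi\colon D\to G_N$ be the canonical map. Give $G_N\times K$ the sum of the two norms. The subgroup $\Gamma=\{(\pi a,k(a)):a\in D\}$ is discrete, hence closed. We put $Q_N=(G_N\times K)/\Gamma$, with the quotient norm, and write $[x,y]$ for the class of $(x,y)$. By Lemma~\ref{lem:Delta},
\[
0\longrightarrow G_N\stackrel{\iota}{\longrightarrow}Q_N\stackrel{\kappa}{\longrightarrow}K\longrightarrow0,
\qquad\iota(x)=[x,0],\quad\kappa[x,y]=\Delta y,
\]
is an exact sequence of Polish groups. By the open mapping theorem, $\iota$ is a closed embedding and $\kappa$ is open.

\begin{lemma}\label{lem:Q}
The group $Q_N$ is reflexive if and only if $G_N$ is reflexive.
\end{lemma}

\begin{proof}
Write $G=G_N$ and $Q=Q_N$, and let $\rho\colon Q\du\to G\du$ be restriction along $\iota$. Its kernel consists of the characters $\psi\circ\kappa$ with $\psi\in K\du$.

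Let $\chi\in L_n(G)$, and let $(b_j)$ be the standard basis of $D$. Choose $m_{ij}\in\{0,1\}$ with $\sum_im_{ij}2^{-i}=-\chi(\pi b_j)$ in $\T$. The character
\[
(x,y)\longmapsto\chi(x)+\sum_{i,j}m_{ij}y_{ij}
\]
vanishes on $\Gamma$, and it induces a member of $L_n(Q)$ that extends $\chi$. Thus $L_n(G)\subseteq\rho(L_n(Q))$. By Lemma~\ref{lem:dual}, $\rho$ is surjective and every compact subset of $G\du$ is the image of a compact set. Since $G\du$ is a Hausdorff $k$-space, $\rho$ is a quotient map.

Suppose that $G$ is reflexive. The characters of $K$ and of $G$ separate points and $\rho$ is surjective, so the characters of $Q$ separate points. Let $\varphi\in Q\bi$. As $K$ is reflexive and $\kappa$ is surjective, there is $q\in Q$ such that $\varphi-\alpha(q)$ vanishes on the kernel of $\rho$. Then $\varphi-\alpha(q)=\varphi'\circ\rho$, where $\varphi'$ is continuous. So $\varphi'=\alpha(x)$ for some $x\in G$, and $\varphi=\alpha(q+\iota x)$.

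Suppose that $Q$ is reflexive. Then the characters of $G$ separate points. For $\varphi'\in G\bi$ we have $\varphi'\circ\rho=\alpha(q)$ with $q\in Q$. All characters of $K$ vanish at $\kappa q$, so $q=\iota x$ for some $x\in G$. Since $\rho$ is surjective, $\varphi'=\alpha(x)$. In both cases Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:monothetic}
The norms on $\Z$ whose completion is reflexive form a complete coanalytic set. The reduction can be chosen so that all the completions in its range are connected.
\end{theorem}

\begin{proof}
The set is coanalytic by Lemma~\ref{lem:criterion}. Fix an element $u$ that generates a dense subgroup of $K$. The image of the map $K\to Q_N$, $y\mapsto[0,y]$, contains $[\pi a,y]=[0,y-k(a)]$ for all $a$ and $y$, so it is dense. Therefore $Q_N$ is connected, and $[0,u]$ generates a dense subgroup. This subgroup is infinite, because $Q_N$ maps onto $K$. So $Q_N$ is the completion of $\Z$ under the norm
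\[
N'(m)=\inf_{a\in D}\big(N(a)+\|mu+k(a)\|\big).
\]
The map $N\mapsto N'$ is Borel, and we conclude by Lemma~\ref{lem:Q} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Kaplan's problem}

Consider any analytic property of Polish abelian groups. By Theorem~\ref{thm:main}, it differs from reflexivity on some closed subgroup of each infinite-dimensional separable Banach space. By Theorem~\ref{thm:monothetic}, it also differs from reflexivity on some connected monothetic group. So an analytic necessary condition for reflexivity is never sufficient, and an analytic sufficient condition is never necessary.

This applies in particular to every sentence of the infinitary logic $L_{\omega_1\omega}$, in the language of groups with predicates $\|x\|<q$ for rational $q$, evaluated in a countable dense subgroup. Indeed, such a sentence defines a Borel subset of $\Norms(\Z^{(\Nat)})$. Au\ss enhofer's example shows that condition (a) of Lemma~\ref{lem:criterion} does not characterise reflexivity. By Theorem~\ref{thm:main}, no countable list of further axioms of this kind can take the place of condition (b).

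\end{document}
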